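\documentclass[amsmath,amssymb,pra,twocolumn]{revtex4-1}
\begin{document}

\title{Self-trapping and loss of adiabaticity for a light impurity\\ in a degenerate Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Schecter, Gangardt, and Kamenev \cite{Comment} considered an impurity of mass $m_i$ pulled by a constant force $F$ through a Tonks-Girardeau gas of particles of mass $m_h$. They kept only the states with one hole in the Fermi sea. For a light impurity, $\eta=m_i/m_h<1$, and a small coupling $\gamma$ they found that: (i) the impurity binds one hole with an energy $\Delta\sim E_F\gamma^2\eta/(1-\eta)$, and the pair has a smooth dispersion $E_b(P)$; (ii) for forces below $F_{\rm max}\propto (k_F^3/m_h)[\gamma^2\eta/(1-\eta)]^2$ the pair follows this dispersion, performing Bloch oscillations \cite{GK} with a drift $v_D=\mu F$. Kinetic theory \cite{Lancaster} gives instead a drift that stays finite as $F\to0$, and its authors have disputed the truncation \cite{Reply}. Later work treated effective low-energy models \cite{Review,LGC}, weakly interacting hosts \cite{MP} and equal masses \cite{Equal}. To our knowledge it has left the light impurity unsettled.

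Here we treat the limit $\eta\ll1$ in the {\em full} Hilbert space, taking the thermodynamic limit first. We derive the asymptotically exact dispersion just above $P=m_iv_F$. It lies below $E_b$ by an energy of order $\Delta/\sqrt\eta$ and has a {\em kink}. We then prove that an adiabatic passage through the kink requires a force {\em exponentially} small in a power of $1/\eta$. These two rigorous results replace (i) and (ii) for sufficiently light impurities. At the end we use the standard low-energy theory, which is not rigorous, to obtain $v_D\propto F^{2.66\sqrt\eta}$ at the smallest forces.

The mechanism is best seen in the frame moving at $v_F$, where long right-moving sound waves cost no energy. The surplus momentum $Q=P-m_iv_F$ can be stored in a wide density dip that traps the impurity, with an energy gain $\propto Q^{2/3}$. This is the moving acoustic polaron \cite{WS}, whose relevance to impurities in Luttinger liquids was noted in Ref.~\cite{CNC}. Alternatively, $Q$ can be given to one deep hole, which gains $Q^2/2m_h$ from the curvature of the band. The kink results from the competition between the two.

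We take the Hamiltonian of Ref.~\cite{Comment} ($\hbar=1$),
\begin{equation}
H=-\frac{\partial_X^2}{2m_i}+\sum_k\frac{k^2}{2m_h}c_k^\dagger c_k+g\hat\rho(X),\quad g=\frac{\gamma\rho}{m_h},
\end{equation}
with an even number of antiperiodic fermions on a ring of length $L$. Energies are counted from that of the Fermi sea plus $g\rho$. A twisted boundary condition for the impurity makes the total momentum $P$ continuous, and the force acts as $P\to P+Ft$. The lowest energy at given $P$ is $E(P)$. From now on $m_h=k_F=1$, so that $m_i=\eta$ and $g=\gamma/\pi$. We write
\begin{equation}
Q=P-\eta=xq_0,\qquad q_0=g\,\eta^{1/4}.
\end{equation}

Fix $\gamma_0>0$, $x_m\geq1$ and $0<a<1/4$. Let $\eta\to0$ with $\exp(-\eta^{-1/4})\le\gamma\le\gamma_0$, a range that includes any fixed coupling and any positive power of $\eta$. All statements hold for sufficiently small $\eta$ and $L>L_0(\eta,\gamma)$. Positive constants $c,C$ and terms $o(1)$ are uniform in $\gamma$, $L$, $F$ and $0\le x\le x_m$. Our first result is
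\begin{equation}\label{main}
E(P)=P-\eta/2+q_0^2\,[{\cal E}(x)+o(1)],
\end{equation}
where ${\cal E}(x)=\min_{0\le y\le x}W_x(y)$ and
\begin{equation}\label{W}
W_x(y)=-b\,y^{2/3}-\frac{(x-y)^2}{2},\quad b=\Big(\frac{9}{128\pi^2}\Big)^{1/3}.
\end{equation}
Here $y$ and $x-y$ are the momenta of the polaron and of the deep hole. Since $\Delta\sim\sqrt\eta\,q_0^2$, the truncated theory yields only $W_x(0)=-x^2/2$ on this scale.

To locate the kink, note that $\partial_yW_x$ is concave and is negative at both ends of $(0,x]$. Thus $W_x$ has a local minimum at $y=x$ and, for large enough $x$, one more at a point $y_+(x)$ that decreases with $x$. The difference $W_x(y_+)-W_x(x)$ is positive when $y_+$ first appears and negative at large $x$. Its derivative, $-\frac{2b}{3}(y_+^{-1/3}-x^{-1/3})$, is negative, so the minima cross exactly once, at $x=x_*$. Put $y_*=y_+(x_*)$ and $x_*=s^3y_*$. Stationarity gives $(s^3-1)y_*^{4/3}=2b/3$, and equality of the minima gives $3(s^2-1)=s^3-1$. Hence
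\begin{equation}\label{kink}
s=1+\sqrt3,\quad x_*=\frac{s^3}{[48\pi^2(s^3-1)^3]^{1/4}}\approx0.473.
\end{equation}
On both branches ${\cal E}'=-\frac{2b}{3}y^{-1/3}$. In the limiting dispersion the difference between the sound and impurity velocities therefore jumps by the universal factor $1+\sqrt3$, from $0.165q_0$ to $0.450q_0$.

Our second result concerns the excess energy $\delta E(t)=\langle H\rangle_t-E(P(t))$ while the force sweeps the interval $|x-x_*|\le x_*/8$. For {\em any} initial state,
\begin{equation}\label{dyn}
\max_t\delta E(t)\ge c\,\eta\,q_0^2\quad\text{if}\quad F\ge F_0\equiv q_0^3\,e^{-\eta^{-a}}.
\end{equation}
The bound does not decrease with $F$. We prove in turn the lower bound in Eq.~(\ref{main}), the upper bound, and Eq.~(\ref{dyn}).

Let $H_f$ and $P_f$ be the excitation energy and the momentum of the fermions, and let $p=Q-P_f$ be the impurity momentum minus $\eta$. Then $H=P-\eta/2+h$, with
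\begin{equation}
h=\frac{p^2}{2\eta}+H_f-P_f+g\,\delta\rho(X),\qquad \delta\rho=\hat\rho-\rho .
\end{equation}
Its lowest eigenvalue at given $Q$ is denoted by $\Omega(Q)$. Let $d_k=\big||k|-1\big|$, and let $\nu_k$ count particles for $|k|>1$ and holes for $|k|<1$. Define $K_{R,L}=\sum_{k\gtrless0}d_k\nu_k$ and $K=K_R+K_L$. If $J$ is the excess number of fermions with $k>0$, then
\begin{equation}\label{free}
\begin{split}
P_f&=K_R-K_L+2J,\\
H_f&=K+\tfrac12\sum_k{\rm sgn}(|k|-1)\,d_k^2\nu_k\ \ge\ K/2 .
\end{split}
\end{equation}
Put $n=\eta^{-1/4}$. The size of the polaron will be of order $\ell=n^2/q_0$. We introduce a small parameter $\theta=\eta^\sigma$, where $0<\sigma\le1/32$ and $4\sigma<1/4-a$, so that $n\ge\theta^{-8}$. We also need three cutoffs,
\begin{equation}
\lambda=\frac{\ell}{\theta^2},\qquad \Lambda=\frac{1}{\theta^2\ell},\qquad \kappa=\frac{q_0}{\theta^4n}\le\theta^4q_0 .
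\end{equation}
The momentum of the soft right movers is $Z=\sum_{|k-1|<\kappa}d_k\nu_k$. The lower bound in Eq.~(\ref{main}) follows from the stronger operator inequality
\begin{equation}\label{key}
h\ge q_0^2\big[W_x(z)-C\theta^{2/3}\big],\quad z=\min\{Z/q_0,x\}.
\end{equation}

To prove it we first bound the density fluctuations. Consider $\delta\rho(f)=\int f(r)\,\delta\rho(r)\,dr$ for a real $f$, which may be taken to have zero mean. Choose an interval $S$ of positive momenta containing $k=1$, and write $\delta\rho(f)=A_R+A_L+T$. Here $A_R$ ($A_L$) contains the terms $c_k^\dagger c_{k'}$ with both momenta in $S$ (in $-S$). The one-body kernel of the remainder $T$ has norm at most $2\|f\|_\infty$.

Complete $S$ to an infinite chiral branch by adding frozen levels, filled below $S$ and empty above it. Let $\varphi(r)=L^{-1}\sum_{q\ne0}\varphi_qe^{iqr}$ be the density of this branch. Then $A_R$ is the projection of $\int f\varphi$ onto the states in which the added levels stay frozen, and projecting cannot increase a norm. We use the exact bosonization relations \cite{Haldane}: for $q,q'>0$ one has $\varphi_q|0\rangle=0$ and $[\varphi_q,\varphi_{q'}^\dagger]=\delta_{qq'}qL/2\pi$, and on the states considered
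\begin{equation}\label{kronig}
\frac{2\pi}{L}\sum_{q>0}\varphi_q^\dagger\varphi_q\le K_S\equiv\sum_{k\in S}d_k\nu_k .
\end{equation}
The Cauchy-Schwarz inequality then gives $A_R^2\le\|f\|_2^2K_S/\pi+2\|f\|_*^2$, where $\|f\|_*^2=(2\pi L)^{-1}\sum_{q>0}q|f_q|^2$. The same applies to $A_L$.

Take first $S=(1/2,\infty)$ and assume $f_q=0$ for $|q|>1/4$. Then $T$ acts only on the levels $|k|\le3/4$. It conserves the number of holes there, which is at most $4K$. Also $\|T\|\le C\|f\|_1$, since this bounds the trace norm of its kernel. Thus $T^2\le C\|f\|_1\|f\|_\infty K$, and
\begin{equation}\label{one}
\delta\rho(f)^2\le C\big(\|f\|_1\|f\|_\infty K+\|f\|_*^2\big).
\end{equation}

Now split $\delta\rho=\rho_<+U'$, with $U$ of zero mean. The slow part $\rho_<$ is obtained by multiplying the Fourier components by $\chi(q/\Lambda)$. The function $0\le\chi\le1$ is smooth and even, equals $1$ on $[0,1/2]$ and vanishes beyond $1$. At every point $r$,
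\begin{equation}\label{point}
\rho_<^2\le C(\Lambda K+\Lambda^2),\quad U^2\le C\Big(\frac K\Lambda+\ln\frac1\Lambda\Big).
\end{equation}
The first bound is Eq.~(\ref{one}). For the second, the part of $U$ with multiplier $[\chi(4q)-\chi(q/\Lambda)]/iq$ has $\|f\|_\infty\le C$, $\|f\|_1\le C/\Lambda$ and $\|f\|_*^2\le C\ln(1/\Lambda)$. The rest is a sum over the fermions, $\sum_ju(r-r_j)$, with a fixed, bounded, rapidly decaying $u$. Choose a fixed integrable $\bar u\ge|u|$ with Fourier support in $|q|\le1/4$, for instance a multiple of $(1+r^2)^{-1}$ convolved with a Fej\'er kernel. In the coordinate representation the square of the sum is at most $[\rho\int\bar u+\delta\rho(\bar u)]^2$, which Eq.~(\ref{one}) bounds by $C(1+K)$.

We also need a bound with the sharp constant on $Y_I=\pi\int_I\rho_<^2\,dr$, where $I$ is an interval of length $\lambda$. For this take $S=(1-\kappa,1+\kappa)$, so that $K_S=Z$. Write the slow chiral density as $\varphi_<=\varphi^{\rm in}+\varphi^{\rm out}$, with the two terms supported inside and outside $I$. For $q\ge0$ one has $\varphi_q^{\rm out}|0\rangle=-\varphi_q^{\rm in}|0\rangle$. As in the derivation of quantum energy inequalities \cite{FE}, positivity of $\varphi^{{\rm out}\dagger}_q\varphi^{\rm out}_q$ gives
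\begin{equation*}
\int\!:\!(\varphi^{\rm out})^2\!:\ \ge-\frac2L\sum_{q\ge0}\big\|\varphi_q^{\rm in}|0\rangle\big\|^2\ge-2\int_I\langle\varphi_<^2\rangle_0 .
\end{equation*}
By Eq.~(\ref{kronig}), $\pi\int\!:\!\varphi_<^2\!:\ \le Z$. Since $\langle\varphi_<^2\rangle_0\le C\Lambda^2$, we obtain $\pi\int_I\varphi_<^2\le Z+C\lambda\Lambda^2$. The left movers obey the same bound with $K_L$ in place of $Z$. Because $\Lambda\le\kappa/2$, the remainder $T$ creates no pairs and only moves excitations with $d_k\ge\kappa/2$. Therefore $T^2\le C(\Lambda K/\kappa)^2$, and the triangle inequality yields, in any state,
\begin{equation*}
\langle Y_I\rangle^{\frac12}\le\langle Z\rangle^{\frac12}+\langle K_L\rangle^{\frac12}+C\sqrt\lambda\,\Lambda\big(1+\langle K^2\rangle^{\frac12}/\kappa\big).
\end{equation*}
Let $\Pi$ project onto $K\le(x_m+1)q_0$. On its range the square of the last term is at most $C\theta^2q_0$. On the complement Eq.~(\ref{point}) gives $Y_I\le C\theta^{-4}K$. Positivity of $Y_I$ implies $Y_I\le(1+\theta)\Pi Y_I\Pi+(1+\theta^{-1})\Pi^\perp Y_I\Pi^\perp$, so that
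\begin{equation}\label{Y}
Y_I\le\bar Y\equiv\Pi\Big(Z+C\theta q_0+\frac{CK_L}{\theta}\Big)+\Pi^\perp\frac{CK}{\theta^5}.
\end{equation}

We can now eliminate the impurity, adapting the methods of Lieb and Yamazaki \cite{LY} and of Lieb and Thomas \cite{LT} for the Fr\"ohlich polaron. Divide $p^2/2\eta$ into fractions $\theta$, $\theta$ and $1-2\theta$, and hold the fermion coordinates fixed. The first fraction is kept. The second controls the fast density: integration by parts and Eq.~(\ref{point}) give
\begin{equation*}
\frac{\theta p^2}{2\eta}+gU'(X)\ge-\frac{2\eta g^2}{\theta}U(X)^2\ge-C\theta q_0(K+q_0),
\end{equation*}
where we used $\eta g^2=q_0^2/n^2$ and $\ln(1/\Lambda)\le Cn$. In the third we localize the impurity in intervals $I$ by a smooth quadratic partition of unity, at the cost $C/(\eta\lambda^2)=C\theta^4q_0^2$. A normalized wave function $\Phi$ supported in $I$ obeys the sharp inequality $\int|\Phi|^4\le\|\Phi'\|_2/\sqrt3$ \cite{Nagy}. Apply the Cauchy-Schwarz inequality to $\int\rho_<|\Phi|^2$ and minimize over $\|\Phi'\|_2$. This gives
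\begin{equation*}
\frac{1-2\theta}{2\eta}\|\Phi'\|_2^2+g\!\int\!\rho_<|\Phi|^2\ge-(1+C\theta)\,b\,q_0^{4/3}Y_I^{2/3}.
\end{equation*}
The operators $Y_I$ and $\bar Y$ do not commute. However, $t^{2/3}$ is operator monotone \cite{Loewner}, so $Y_I^{2/3}\le\bar Y^{2/3}$ for every $I$. Consequently $h\ge h_0$, where
\begin{equation}\label{h0}
\begin{split}
h_0={}&\frac{\theta p^2}{2\eta}+H_f-P_f-(1+C\theta)\,b\,q_0^{4/3}\bar Y^{2/3}\\
&-C\theta q_0(K+q_0).
\end{split}
\end{equation}

At fixed $Q$ the operator $h_0$ is a function of the occupation numbers alone, and it remains to minimize it. For the moment let $Q$ be any real number. Since $\bar Y\le C\theta^{-5}(K+q_0)$, we have $h_0\ge G-\epsilon q_0$ with
\begin{equation*}
G=\tau p^2+H_f-P_f-\epsilon K,\quad \tau=\frac{\theta}{2\eta},\quad\epsilon=\frac{Cq_0}{\theta^4}.
\end{equation*}
For small $\eta$ one has $\tau\ge10$ and $\epsilon\le1/10$. If $K>1/4$, then $-P_f=p-Q$ and $\tau p^2+p\ge-1/40$ give $G\ge1/16-2|Q|\ge-16Q^2$. The same holds if $K\le1/4$ and $J\ne0$, because then $|P_f|\ge7/4$, so that $|p|\ge1$ or $|Q|\ge3/4$. In the remaining case, $K\le1/4$ and $J=0$, Eq.~(\ref{free}) gives $K_R=Q-p+K_L$ and
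\begin{equation}\label{holes}
H_f-P_f\ge\tfrac32K_L-\tfrac12\sum_{0<k<1}d_k^2\nu_k .
\end{equation}
The sum is at most $K_R^2\le4Q^2+4p^2+K_L/2$, whence
\begin{equation}\label{G}
G\ge\tfrac12\tau p^2+K_L-2Q^2-\epsilon|Q|-\epsilon^2/\tau .
\end{equation}
Together the three cases give a rough bound for all $Q$,
\begin{equation}\label{rough}
\Omega(Q)\ge-C\theta^{-4}(Q^2+q_0^2).
\end{equation}

Return to $0\le x\le x_m$. Configurations with $h_0\ge0$ satisfy Eq.~(\ref{key}) because $W_x\le0$. All others belong to the third case, and Eq.~(\ref{G}) forces $|p|+K_L\le C\theta^4q_0$. For them $\Pi=1$, $\bar Y\le Z+C\theta q_0$ and $Z\le K_R=Q+O(\theta^4q_0)$. Separating soft and deep holes, we bound the sum in Eq.~(\ref{holes}) by $\kappa Z+(K_R-Z)^2$. Substitution into Eq.~(\ref{h0}) proves Eq.~(\ref{key}).

For the upper bound we build the polaron first and add the hole afterwards. Fix $y>0$ and give the impurity the wave function $\Phi(X)=(2\ell_y)^{-1/2}{\rm sech}(X/\ell_y)$, cut off smoothly at distances of order $L$, with
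\begin{equation}\label{Nc}
\ell_y=\frac{2}{\eta gN_c},\qquad N_c=n\,(6y/\pi)^{1/3}.
\end{equation}
Here $N_c$ is the number of trapped holes. Put $w(r)=-\pi N_c[\Phi(r)^2-1/L]$ and $d\tilde r/dr=1+w$. Let the fermions fill the orthonormal deformed plane waves \cite{MY}
\begin{equation*}
\sqrt{(1+w)/L}\;e^{i[(k+1)\tilde r-r]},\qquad|k|<1,
\end{equation*}
which displace only the right Fermi point. For $L\to\infty$ direct summation gives $\langle\delta\rho\rangle=w/\pi$, $\langle P_f\rangle=\pi^{-1}\int w^2=yq_0$, and
\begin{align*}
\langle H_f-P_f\rangle&=\int\Big[\frac{2w^3}{3\pi}+\frac{w'^2}{8\pi(1+w)}\Big]=O(q_0^2/n),\\
\Big\langle\frac{p^2}{2\eta}+g\,\delta\rho(X)\Big\rangle&=\frac{1}{6\eta\ell_y^2}-\frac{gN_c}{3\ell_y}=-b\,y^{2/3}q_0^2 .
\end{align*}
The off-diagonal momentum matrix elements between deformed waves are $[1+(k+k')/2]\,w_{k-k'}/L$, with the Fourier transform taken in $\tilde r$. The variance of $p+P_f$ is therefore at most $C(\ell^{-2}+\|w\|_2\|w'\|_2+\|w'\|_2\|w''\|_2)\le Cq_0^2/n^2$. Expand the trial state in components with $p+P_f=Q'$. By Eq.~(\ref{rough}) and Chebyshev's inequality, those with $|Q'-yq_0|>\theta q_0$ contribute at least $-C\theta^{-6}q_0^2/n^2=-o(q_0^2)$ to $\langle h\rangle$. Hence some $Q'$ within $\theta q_0$ of $yq_0$ has $\Omega(Q')\le-q_0^2[b\,y^{2/3}-o(1)]$. We choose the twist so that $q=Q-Q'$ is a multiple of $2\pi/L$.

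Let $x\ge y+2\theta$, so that $\theta q_0\le q<1$, and let $\psi$ be the ground state at $Q'$. Since all terms of the original Hamiltonian are positive, $\langle K\rangle$ and $\langle\hat\rho(X)\rangle$ in this state stay bounded as $L\to\infty$. Take $0<\delta<\theta q_0/3$. Among the values of $k$ with $1+\delta<k+q<1+2\delta$, whose number is proportional to $L$, there is one with $\langle\nu_k+\nu_{k+q}\rangle=O(1/L)$. For $A=c_{k+q}^\dagger c_k$ we then have $\|A\psi\|\to1$, and
\begin{equation*}
\langle A^\dagger[h-\Omega(Q')]A\rangle=\omega\langle A^\dagger A\rangle+g\langle A^\dagger[\hat\rho(X),A]\rangle,
\end{equation*}
with $\omega\le-q^2/2+2\delta q$. Each term of the commutator contains a factor $L^{-1/2}$, one bounded operator and one fermion field at $X$. The last average is thus $O(L^{-1/2})$ by the Cauchy-Schwarz inequality. Taking $L\to\infty$ and then $\delta\to0$, we obtain $\Omega(Q)\le q_0^2[W_x(y)+o(1)]$. A free particle-hole pair gives $\Omega(Q)\le Q^2/2+O(1/L)$, which covers $x\to0$. As $W$ is uniformly continuous, finitely many values of $y$ suffice for any given accuracy. This completes the proof of Eq.~(\ref{main}).

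We turn to the driven problem. Equation~(\ref{key}) shows that the two branches are separated by a barrier in $Z$ of width $\sim q_0$, while one collision changes $Z$ by less than $2\kappa$. Crossing it is therefore a process of very high order. Put $D=[h-\Omega(Q)]/q_0^2\ge0$, so that
\begin{equation}\label{D}
D\ge W_x(z)-{\cal E}(x)-o(1).
\end{equation}
For $|x-x_*|\le x_*/8$ all global minima of $W_x$ lie at $y=x$ or at $y\le y_*<x_*/4$. There is thus a constant $\beta>0$ such that $W_x(z)-{\cal E}(x)\ge3\beta$ in the barrier region $x_*/4\le z\le3x_*/4$. We choose it so that this also holds for all $z\le3x_*/4$ at the start of the sweep, and for all $z\ge x_*/4$ at its end.

Let $\Pi_j$ project onto $2\kappa j\le Z<2\kappa(j+1)$. The operator $D$ couples only neighboring blocks. It also obeys
\begin{equation}\label{forms}
\frac{p^2}{\eta q_0^2}\le C(D+1),\qquad\sum_j\Pi_jD\Pi_j\le C(D+1).
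\end{equation}
Indeed, the proof of Eq.~(\ref{key}) did not use the sign of $g$, and it gives $h\ge-Cq_0^2$ also when $\eta$ is replaced by $2\eta$, or $g$ by $\pm2g$. The first replacement yields the first inequality. The second yields $\frac12h_{\rm fr}-Cq_0^2\le h\le\frac32h_{\rm fr}+Cq_0^2$, where $h_{\rm fr}=h|_{g=0}$ commutes with every $\Pi_j$. This implies the second inequality.

We now estimate the penetration of the barrier by Agmon's method \cite{Agmon}. Let $\Pi_{\rm out}$ be the sum of the blocks not contained in the barrier region. Put $B=\sum_jB_j\Pi_j$, where $B_j$ is a small constant $\xi$ times the distance from $j$ to the nearest such block. The Hermitian part of $e^BDe^{-B}$ differs from $D$ only by factors $\cosh(B_j-B_{j+1})$ in the off-diagonal blocks. Positivity of $D$ bounds these blocks by the diagonal ones, so by Eq.~(\ref{forms}) the difference is bounded by $C\xi^2(D+1)$. Since $D+3\beta\Pi_{\rm out}\ge3\beta-o(1)$, for small enough $\xi$ we have
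\begin{equation*}
{\rm Re}\,(e^BDe^{-B})+3\beta\Pi_{\rm out}\ge\xi^2D+5\beta/2 .
\end{equation*}
Let $\Pi_{\rm low}$ project onto $D\le2\beta$, and put $M=\|e^B\Pi_{\rm low}\|$. Average the last inequality over $\psi_B=e^B\psi$, with $\psi=\Pi_{\rm low}\psi$ normalized:
\begin{equation*}
\xi^2\langle\psi_B|D|\psi_B\rangle+\tfrac52\beta\|\psi_B\|^2\le2\beta M^2+3\beta .
\end{equation*}
The supremum over $\psi$ gives $M^2\le6$, and then $\langle\psi_B|D|\psi_B\rangle\le C$. By Eq.~(\ref{forms}), $\|(D+1)^{1/2}\Pi_j\Pi_{\rm low}\|\le Ce^{-B_j}$. Let $j_0$ be the middle block of the barrier, where $B_{j_0}\ge cq_0/\kappa=c\,\theta^4n$. The projector $\Theta=\sum_{j<j_0}\Pi_j$ selects the branch with the deep hole and does not depend on $x$. Its commutator with $D$ involves only the blocks $j_0$ and $j_0-1$. Using Eq.~(\ref{forms}) once more, we find
\begin{equation}\label{tunnel}
\big\|(D+1)^{-1/2}[D,\Theta]\,\Pi_{\rm low}\big\|\le\zeta\equiv Ce^{-c\,\eta^{4\sigma-1/4}}.
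\end{equation}
In particular, $\Theta$ hardly changes the energy. If $R$ is its block from $D\le\beta/2$ to $D>\beta$, then $R=D^{-1}RD+D^{-1}[D,R]$ gives $\|R\|\le\|R\|/2+C\zeta$. Hence $\|R\|\le C\zeta$.

Take a smooth function $0\le f\le1$ that equals $1$ in a neighborhood of $[0,\beta]$ and vanishes beyond $2\beta$. The observable $\tilde\Theta=f(D)\Theta f(D)$ evolves according to
\begin{equation}\label{evol}
\frac{d\langle\tilde\Theta\rangle}{dx}=\frac{iq_0^3}{F}\langle f[D,\Theta]f\rangle+2\,{\rm Re}\,\langle(\partial_xf)\Theta f\rangle .
\end{equation}
For almost every $x$ one has $\partial_xD=(p-\bar p)/(\eta q_0)$, where $\bar p$ is the ground-state average. Equation~(\ref{forms}) gives $\|\partial_x(D+1)^{-1}\|\le C/\sqrt\eta$. Since $f(D)$ is a smooth function of this resolvent, its Fourier representation gives $\|\partial_xf\|\le C/\sqrt\eta$ as well. Moreover, $\partial_xf$ has no matrix elements within $D\le\beta$, where $f$ is constant. A state with $D\le\beta/2$ thus contributes to the last term of Eq.~(\ref{evol}) only through $R$. The rest of the wave function has squared norm at most $2\bar D/\beta$, where $\bar D=\max_t\delta E/q_0^2$. Therefore
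\begin{equation}\label{rate}
\Big|\frac{d\langle\tilde\Theta\rangle}{dx}\Big|\le\frac{C\zeta q_0^3}{F}+\frac{C}{\sqrt\eta}\big(\zeta+\sqrt{\bar D}\big).
\end{equation}
If $\bar D>\eta$ there is nothing to prove. Otherwise $\langle\tilde\Theta\rangle=\langle\Theta\rangle+o(1)$, and by Eq.~(\ref{D}) this changes from $o(1)$ to $1-o(1)$ during the sweep. For $F\ge F_0$ the terms with $\zeta$ in Eq.~(\ref{rate}) tend to zero. Hence $\bar D\ge c\eta$, which is Eq.~(\ref{dyn}).

This result is distinct from the loss of many-body fidelity found in Ref.~\cite{LGC}, which is caused by soft phonons whose energy vanishes with $F$. It constrains the mobility itself. In the adiabatic picture the excess energy accumulates to $2k_Fv_D$ per period. Suppose accordingly that $\delta E\le2\mu F$ throughout the first period for all $F<F_{\rm max}$, and that the drift is subsonic, $\mu F_{\rm max}\le1$. Then either $F_{\rm max}\le F_0$, or Eq.~(\ref{dyn}) gives $\mu\ge c\eta q_0^2/F_0$. In both cases, restoring the units,
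\begin{equation}\label{Fmax}
F_{\rm max}\le C\,\frac{k_F^3}{m_h}\,\gamma\,\eta^{-3/4}\exp(-\eta^{-a})
\end{equation}
for every $a<1/4$. When $\gamma$ is fixed or is a power of $\eta$, this is smaller than the estimate (ii) by more than any power of $\eta$.

Equation~(\ref{main}) describes the limit $\eta\to0$ and allows the kink to be rounded at finite $\eta$. To examine this, and the response at the very smallest forces, we borrow the low-energy argument developed in Refs.~\cite{Lamacraft,SKGL} for the cusp of a heavy impurity at $P=k_F$. This step is a derivation within that effective theory and is not a proof. By Eqs.~(\ref{kink}) and (\ref{Nc}), the two branches at $x_*$ trap $0.97\,\eta^{-1/4}$ and $0.35\,\eta^{-1/4}$ right-moving holes. The difference $\delta N$ is given by
\begin{equation}
(\delta N)^2\simeq\frac{3}{\pi\sqrt{(3+2\sqrt3)\,\eta}} .
\end{equation}
The deep hole and the left movers do not affect this leading term. A transition between the branches transfers the charge $\delta N$ to right-moving phonons, so the tunneling operator has scaling dimension $(\delta N)^2/2$. For small $\eta$ it is both weak and strongly irrelevant, and the kink survives as a true cusp. The impurity then overshoots the crossing by an energy $\omega\propto Ft$ and decays at the rate $\Gamma\propto\omega^{(\delta N)^2-1}$. The condition $\int\Gamma dt\sim1$ fixes the energy released at this cusp and at its mirror image about $P=k_F$. Equating it to the work per period gives
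\begin{equation}\label{drift}
v_D\propto F^{1/(\delta N)^2},\qquad\frac{1}{(\delta N)^2}\simeq2.66\sqrt\eta .
\end{equation}

The cusps of Refs.~\cite{Lamacraft,SKGL} require a heavy impurity and are absent in the Tonks-Girardeau gas. The present one requires a {\em light} impurity and occurs close to the sound velocity. We have not determined the mass ratio at which it first appears. The slow growth of $\delta N$ suggests that this ratio is very small, and our results do not contradict (i) and (ii) for moderately light impurities. Notice finally that the exponent in Eq.~(\ref{drift}) is positive but vanishes as $\eta\to0$. Within the low-energy theory the drift thus goes to zero with the force, as maintained in Ref.~\cite{Comment}, while its dependence on $F$ becomes arbitrarily weak, resembling the force-independent drift of Ref.~\cite{Lancaster}.

\end{document}
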